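\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\ce}{\mathcal C}
\newcommand{\T}{\mathbf T}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{{\bf A short proof of the exponential law\\
for patterns in the low-temperature\\ Ising model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chazottes and Redig proved an exponential law, with error bounds, for the
first occurrence of a large pattern in the plus phase of the Ising model.
We give a short proof of their theorem. The possible positions of the pattern
are inspected one at a time, and the chance of a first success is shown to be
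almost constant. No block decomposition or second moment method is needed.
The proof gives an explicit parameter and a relative error bound, and it also
covers return and matching times. The tools are finite energy, the decay of
the two-point function, and the induction behind the Lov\'asz local lemma.
\end{abstract}

\section{Introduction}

Exponential laws for patterns in random fields go back to Wyner \cite{wyner},
who used the Chen--Stein method under a strong mixing assumption.
For processes, Abadi \cite{abadi} obtained error bounds that hold for every
pattern and decay in the time variable. Abadi, Chazottes, Redig and Verbitskiy
\cite{acrv} carried his method over to high-temperature Gibbs measures.
Chazottes and Redig \cite{cr} then treated the low-temperature plus phase of
the Ising model. Their main result is Theorem \ref{main} below.

The proof in \cite{cr} cuts the observation window into blocks. A second
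moment estimate bounds the probability of seeing the pattern in one block.
An iteration lemma, based on disagreement percolation, decouples the blocks
and controls the corridors between them. The remaining steps, which lead from
the product over blocks to the exponential law, are taken from \cite{acrv}.

In this paper we replace that scheme by a one-step recursion. We run through
the positions $x$ in lexicographic order and estimate the probability that
the pattern occurs for the first time at $x$. Earlier positions are of three
kinds. Those that overlap $x$ define the parameter of the exponential law.
Those that are very far from $x$ are decoupled by mixing. The others can be
ignored, by finite energy. The errors from this last step are
\emph{proportional to the probability of not having seen the pattern yet}.
The decay of the final error in the time variable therefore needs no
separate argument.

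Several ingredients are borrowed. Treating rare events one at a time, with
near and far events separated, is the method of Boppana and Spencer
\cite{bs}. The closest version for weakly dependent events that we know is
due to Isaev, Rodionov, Zhang and Zhukovskii \cite{irzz}. Their bound is
additive and counts overlapping occurrences as errors, which is too coarse
here. Lemma \ref{lll} is the induction of Erd\H{o}s and Lov\'asz \cite{el},
in the one-sided form of \cite{es}. Lemma \ref{step} is a multiplicative,
$d$-dimensional relative of the comparison between hitting and return times
in \cite{hsv,aag}. Our parameter has the form of O'Brien's extremal index
\cite{obrien}, extended to fields in \cite{soja}. What we add is the
combination of these ideas in Lemma \ref{step}, and the proof that results.

Section \ref{setup} fixes the notation and records the two properties of the
Ising model that we use. The theorems are stated in Section \ref{results} and
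proved in Section \ref{proofs}.

\section{Notation and definitions}\label{setup}

\subsection{Configurations and the Ising model}

Let $d\geq2$ and $\Omega=\{+,-\}^{\Z^d}$. We write $|x|=\max_i|x_i|$, and
$d(U,W)$ for the corresponding distance between sets. Let $\pee$ be the plus
phase of the nearest-neighbor ferromagnetic Ising model, in zero field, at
inverse temperature $\beta>\beta_c$. It is translation invariant. It satisfies
the FKG inequality: increasing local functions have nonnegative covariance
(see \cite[Chapter 3]{fv}).

Since a site has $2d$ neighbors, the Gibbs property gives
\begin{equation}\label{single}
\pee(\si_x=\pm\mid \si_y,\ y\neq x)\leq e^{-\delta},
\qquad \delta=\log(1+e^{-4d\beta})>0 .
\end{equation}
Applying this to one site after another, we get the \emph{finite energy}
property: if $U$ is finite, $a\in\{+,-\}^U$, and the event $G$ depends only on
the spins outside $U$, then
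\begin{equation}\label{fe}
(1-e^{-\delta})^{|U|}\,\pee(G)\leq\pee(\{\si_U=a\}\cap G)
\leq e^{-\delta|U|}\,\pee(G).
\end{equation}

\subsection{Patterns and their occurrence times}

Let $\ce_n=[0,n]^d\cap\Z^d$. A pattern is an element $A$ of $\{+,-\}^{\ce_n}$.
We call $\ce_n+x$ the \emph{window} of $x$. The windows of $x$ and $y$ are
disjoint exactly when $|x-y|>n$. For $x\in\Z^d$ and finite $S\subseteq\Z^d$, put
\[
E_x=\{\si:\si_{x+z}=A_z\text{ for all }z\in\ce_n\},
\qquad H(S)=\bigcap_{y\in S}E_y^c .
\]
Thus $H(S)$ says that $A$ occurs at no position of $S$, and
$H(\emptyset)=\Omega$. We write $\pee(A)$ for $\pee(E_0)$.
The occurrence time is
\[
\T_A=\min\{|\ce_k|:\ E_x\text{ holds for some $x$ with }
\ce_n+x\subseteq\ce_k\}.
\]
The return time $\mathbf R_A$ is defined in the same way, with two such
positions $x$ required. The matching time $\mathbf M_n(\si,\eta)$ is the least
$|\ce_k|$ such that $\si$ and $\eta$ agree on some window inside $\ce_k$.
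As in \cite{cr}, $A$ is \emph{good} if $E_0\cap E_y=\emptyset$ whenever
$0<|y|<n/2$.

\subsection{Mixing at low temperature}

We quote one estimate: there are $C_0,\gamma>0$ such that
\begin{equation}\label{twopoint}
\Cov(\si_x,\si_y)\leq C_0\,e^{-2\gamma|x-y|}\qquad(x,y\in\Z^d).
\end{equation}
For large $\beta$ this is a textbook fact \cite[Section 5.7]{fv}. It holds for
every $\beta>\beta_c$, by \cite{mw} for $d=2$ and by \cite[Theorem 1.1]{dgr}
for $d\geq3$.

\begin{remark}
In the range $\beta>\beta_0$ considered in \cite{cr}, the estimate
\eqref{twopoint} also follows from the disagreement percolation bounds that
are quoted there from \cite{vdb,bust}, applied to a single site. So we ask no
more of the model than \cite{cr} does.
\end{remark}

A standard argument of Lebowitz \cite{leb} and Newman \cite{newman} extends
\eqref{twopoint} as follows. If $f,g:\Omega\to[0,1]$ depend only on the spins
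in finite sets $U$ and $W$ respectively, then
\begin{equation}\label{mix}
|\Cov(f,g)|\leq C\,|U|\,e^{-\gamma d(U,W)} .
\end{equation}
Indeed, put $m_U=\frac12\sum_{x\in U}\si_x$. The functions $m_U\pm f$ and
$m_W\pm g$ are increasing. By FKG, for either choice of signs,
\begin{align*}
0&\leq\Cov(m_U+f,m_W\pm g)+\Cov(m_U-f,m_W\mp g)\\
&=2\Cov(m_U,m_W)\pm2\Cov(f,g).
\end{align*}
Hence $|\Cov(f,g)|\leq\Cov(m_U,m_W)$. Summing \eqref{twopoint} gives
\eqref{mix} with $C=C_0\sum_z e^{-\gamma|z|}$.

\section{Results}\label{results}

The following is Theorem 1 of \cite{cr}.

\begin{theorem}[Occurrence times]\label{main}
There are constants $0<\Lambda_1\leq\Lambda_2<\infty$, $c,c'>0$ and
$0<\kappa<c$ with the following property. For every $n$ and every pattern $A$
on $\ce_n$, some $\lambda_A\in[\Lambda_1,\Lambda_2]$ satisfies
\begin{equation}\label{maineq}
\Big|\pee\Big(\T_A\geq\frac{t}{\lambda_A\pee(A)}\Big)-e^{-t}\Big|
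\leq e^{-ct}e^{-c'n^d}\qquad\text{for all }0\leq t<e^{\kappa n^d}.
\end{equation}
\end{theorem}

We deduce it from a sharper statement. Let $<$ be the lexicographic order on
$\Z^d$, and define
\[
\lambda(A)=\pee\big(H(\{y<0:|y|\leq n\})\bigm|E_0\big),
\qquad K=\exp\Big(\frac{\delta(n+1)^d}{4d}\Big).
\]
In words, $\lambda(A)$ is the probability that a given occurrence of $A$
overlaps no earlier one. Throughout, the constants in $O(\cdot)$ and the
meaning of ``$n$ large'' depend only on $d,\delta,C,\gamma$.

\begin{theorem}[Relative error]\label{sharp}
For $n$ large, every pattern $A$ on $\ce_n$ satisfies
$\frac12\leq\lambda(A)\leq1$ and
\[
\pee\Big(\T_A\geq\frac{t}{\lambda(A)\pee(A)}\Big)
=e^{-t}\big(1+O(K^{-2})\big)\qquad\text{for all }0\leq t\leq K.
\]
\end{theorem}

\begin{remark}\label{general}
The proofs of both theorems apply to any translation invariant probability
measure on $\Omega$ that satisfies \eqref{single} and \eqref{mix}.
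\end{remark}

The other two exponential laws of \cite{cr} follow in a few lines.

\begin{corollary}[Return and matching times]\label{cor}
Let $n$ be large. For every good pattern $A$ and all $0\leq t\leq K$,
\[
\pee\Big(\mathbf R_A\geq\frac{t}{\lambda(A)\pee(A)}\Bigm|E_0\Big)
=e^{-t}\big(1+O(K^{-2})\big).
\]
Moreover, there is $\lambda_n\in[\frac12,1]$ such that for all $0\leq t\leq K$,
\[
\pee\otimes\pee\Big(\mathbf M_n\geq
\frac{t}{\lambda_n\,\pee\otimes\pee(\si_{\ce_n}=\eta_{\ce_n})}\Big)
=e^{-t}\big(1+O(K^{-2})\big).
\]
\end{corollary}

\section{Proofs}\label{proofs}

Except in Subsection \ref{small}, $n$ is large. Fix a pattern $A$ on $\ce_n$
and put
\[
p=\pee(A),\qquad\lambda=\lambda(A),\qquad\rho=e^{-\delta(n+1)^d}=K^{-4d}.
\]
By \eqref{fe} we have $p\leq\rho$ and $\log(1/p)=O(\log K)$. Note also that
$K$ grows faster than any power of $n$. All sets of positions below are finite.

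\subsection{Positivity of the parameter}

For $x\notin S$ let
\[
F(x,S)=E_x\cap H(\{y\in S:|y-x|\leq n\}),\qquad h(x,S)=\pee(F(x,S)).
\]
If $0<|y-x|\leq n$, the window of $y$ has at least $|y-x|(n+1)^{d-1}$ sites
outside the window of $x$. Applying \eqref{fe} to these sites gives
\begin{equation}\label{overlap}
\pee(E_x\cap E_y)\leq p\,e^{-\delta|y-x|(n+1)^{d-1}} .
\end{equation}
Since $d\geq2$, a union bound yields
$p-h(x,S)\leq(2n+1)^de^{-\delta n}p\leq p/2$. Thus
\begin{equation}\label{pos}
p/2\leq h(x,S)\leq p,
\qquad\text{and in particular}\quad\tfrac12\leq\lambda\leq1 .
\end{equation}

\subsection{The one-step lemma}

We first show that removing a few positions from $S$ changes $\pee(H(S))$ only
by a factor close to one.

\begin{lemma}\label{lll}
If $S'\subseteq S$, then
\begin{equation}\label{remove}
\big(1-2\rho\,|S\setminus S'|\big)\,\pee(H(S'))\leq\pee(H(S))\leq\pee(H(S')).
\end{equation}
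\end{lemma}

\begin{proof}
The upper bound is clear. We claim that for every $S$,
\begin{equation}\label{claim}
\pee(E_y\cap H(S))\leq2\rho\,\pee(H(S))\qquad\text{for all }y\in\Z^d .
\end{equation}
By a union bound, \eqref{claim} for a set $S'$ implies \eqref{remove} for all
$S\supseteq S'$.

We prove \eqref{claim} by induction on $|S|$. Given $y$, let
$S'=\{z\in S:|z-y|>n\}$. The event $H(S')$ does not depend on the window of
$y$, so \eqref{fe} gives
\[
\pee(E_y\cap H(S))\leq\pee(E_y\cap H(S'))\leq\rho\,\pee(H(S')).
\]
If $S'=S$, which includes the case $S=\emptyset$, we are done. Otherwise
\eqref{claim} holds for $S'$ by induction, and so \eqref{remove} applies.
As $2\rho\,|S\setminus S'|\leq2\rho(2n+1)^d\leq\frac12$, it gives
$\pee(H(S'))\leq2\,\pee(H(S))$.
\end{proof}

The next lemma says that, given $H(S)$, the chance of an occurrence at $x$ is
essentially determined by the positions of $S$ that overlap $x$.

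\begin{lemma}\label{step}
If $x\notin S$, then
\[
\pee(E_x\cap H(S))=\big(h(x,S)+O(pK^{-4})\big)\,\pee(H(S))+O(pe^{-2K}).
\]
\end{lemma}

\begin{proof}
Write $F=F(x,S)$ and
\[
S_1=\{y\in S:|y-x|>K^2\},\qquad S_2=\{y\in S:|y-x|>K^2+n\}.
\]
There are $O(K^{2d})$ sites within distance $K^2+n$ of $x$, and
$K^{2d}\rho\leq K^{-4}$. So Lemma \ref{lll} gives
\begin{equation}\label{a}
\pee(H(S_i))=\big(1+O(K^{-4})\big)\,\pee(H(S)),\qquad i=1,2.
\end{equation}

The events $F$ and $E_x$ depend on spins within distance $2n$ of $x$. The
events $H(S_i)$ depend on spins at distance more than $K^2-n$ from $x$.
Since $\log(1/p)=O(\log K)$, we have
$C(4n+1)^de^{-\gamma(K^2-3n)}\leq pe^{-2K}$. Hence, by \eqref{mix},
\begin{align}
\pee(F\cap H(S_1))&=h(x,S)\,\pee(H(S_1))+O(pe^{-2K}),\label{b}\\
\pee(E_x\cap H(S_2))&=p\,\pee(H(S_2))+O(pe^{-2K}).\label{c}
\end{align}

Finally, $E_x\cap H(S)\subseteq F\cap H(S_1)$. On the difference of these two
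events, $E_y\cap E_x\cap H(S_2)$ holds for some $y$ with $n<|y-x|\leq K^2$.
The window of such a $y$ is disjoint from the windows of $x$ and of all points
of $S_2$. By \eqref{fe}, therefore,
\begin{equation}\label{d}
0\leq\pee(F\cap H(S_1))-\pee(E_x\cap H(S))
\leq(2K^2+1)^d\rho\;\pee(E_x\cap H(S_2)).
\end{equation}
By \eqref{c} and \eqref{a}, the right side of \eqref{d} is
$O(pK^{-4})\,\pee(H(S))+O(pe^{-2K})$. Inserting \eqref{b} and \eqref{a} in the
middle term of \eqref{d} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{product}

Let $0\leq t\leq K$, $s=t/(\lambda p)$ and $L=s^{1/d}$. By \eqref{pos},
$ps\leq2K$. The smallest cube $\ce_k$ containing the window of $x\in\Z_+^d$
has volume $(|x|+n+1)^d$. Hence
\[
\{\T_A\geq s\}=H(B),\qquad
B=\{x\in\Z^d:0\leq x_i<L-n-1\text{ for all }i\}.
\]
List the points of $B$ as $x^1<\dots<x^m$, and note that $m\leq s$. Put
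\[
B_j=\{x^1,\dots,x^j\},\qquad u_j=\pee(H(B_j)),\qquad h_j=h(x^j,B_{j-1}).
\]
Then $u_0=1$ and $u_{j-1}-u_j=\pee(E_{x^j}\cap H(B_{j-1}))$. By Lemma
\ref{step},
\[
u_j=(1-a_j)\,u_{j-1}+O(pe^{-2K}),\qquad a_j=h_j+O(pK^{-4}).
\]
By \eqref{pos}, $0\leq a_j\leq2p\leq2K^{-4}$, so that
$\log(1-a_j)=-h_j+O(pK^{-4})$. Iterating and using $mp\leq2K$, we obtain
\begin{equation}\label{prod}
\begin{split}
\pee(\T_A\geq s)=u_m&=\prod_{j=1}^m(1-a_j)+O(mpe^{-2K})\\
&=\exp\Big(-\sum_{j=1}^mh_j+O(K^{-3})\Big)+O(Ke^{-2K}).
\end{split}
\end{equation}

It remains to compare $\sum_jh_j$ with $t$. If all coordinates of $x^j$ lie in
$[n,L-2n-1)$, then $B$ contains every site within distance $n$ of $x^j$. In
that case $h_j=\lambda p$, because $\pee$ and the lexicographic order are
translation invariant. The number $m'$ of such $j$ is at least
$\max(L-3n-1,0)^d$, so $s-m'\leq d(3n+1)L^{d-1}$. For the other $j$ we have
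$0\leq h_j\leq p$. Thus both $\sum_jh_j$ and $t=\lambda ps$ lie between
$\lambda pm'$ and $\lambda pm'+p(s-m')$. Since $p^{1/d}\leq K^{-4}$,
\[
\Big|\sum_{j=1}^mh_j-t\Big|\leq d(3n+1)\,p^{1/d}(ps)^{1-1/d}
\leq2d(3n+1)K^{-3}=O(K^{-2}).
\]
Also $Ke^{-2K}=O(K^{-2}e^{-t})$, because $t\leq K$. So \eqref{prod} equals
$e^{-t}(1+O(K^{-2}))$. \qed

\subsection{Proof of Theorem \ref{main}}\label{small}

Choose $n_0\geq1$ such that, for $n\geq n_0$, Theorem \ref{sharp} holds with
relative error at most $1/K$. Set
\[
c=\frac1{30},\qquad
\kappa=c'=\min\Big\{\frac{\delta}{4d},\frac{1}{60\,n_0^d}\Big\}<c .
\]
For $n\geq n_0$ take $\lambda_A=\lambda(A)$. Then \eqref{maineq} holds, since
$e^{\kappa n^d}=e^{c'n^d}\leq K$ and $c\leq1$.

The finitely many patterns with $n<n_0$ affect only the constants. For them
take $\lambda_A=2/\pee(A)$. Here $t<e^{\kappa n^d}<2$, so
$t/(\lambda_A\pee(A))<1\leq\T_A$. The left side of \eqref{maineq} is then
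$1-e^{-t}<0.9$, while the right side exceeds $e^{-1/10}>0.9$.
By \eqref{fe}, all the $\lambda_A$ lie between $\Lambda_1=\frac12$ and
$\Lambda_2=2(1-e^{-\delta})^{-n_0^d}$. \qed

\subsection{Return and matching times}

We prove Corollary \ref{cor}. Let $A$ be good, take $s$ and $B$ as in
Subsection \ref{product}, and put $S=B\setminus\{0\}$. On $E_0$, the event
$\{\mathbf R_A\geq s\}$ coincides with $H(S)$. Only shifts with $|y|\geq n/2$
contribute to $p-h(0,S)$, so \eqref{overlap} gives
\[
0\leq1-h(0,S)/p\leq(2n+1)^de^{-\delta(n+1)^d/3}=O(K^{-2}).
\]
Lemma \ref{step} with $x=0$, followed by Lemma \ref{lll}, now yields
\[
\pee(H(S)\mid E_0)=\big(1+O(K^{-2})\big)\,\pee(H(B))+O(e^{-2K}).
\]
The first statement follows from Theorem \ref{sharp}.

For the second, note that $\mathbf M_n$ is the occurrence time of the all-plus
pattern in the field $\xi_x=\si_x\eta_x$. Under $\pee\otimes\pee$ this field is
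translation invariant. It satisfies \eqref{single}, as one sees by conditioning
on $\eta$ and on $(\si_y)_{y\neq x}$. It satisfies \eqref{mix} with $2C$ in
place of $C$, because
\[
\Cov(f,g)=\E\big[\Cov(f,g\mid\eta)\big]
+\Cov\big(\E[f\mid\eta],\E[g\mid\eta]\big)
\]
and \eqref{mix} for $\pee$ bounds each term. By Remark \ref{general}, Theorem
\ref{sharp} applies to $\xi$. \qed

\begin{thebibliography}{99}

\bibitem{abadi} M. Abadi, Sharp error terms and necessary conditions for
exponential hitting times in mixing processes, \emph{Ann. Probab.} {\bf 32}
(2004), 243--264.

\bibitem{aag} M. Abadi, V. Amorim, S. Gallo, Potential well in Poincar\'e
recurrence, arXiv:2101.12381.

\bibitem{acrv} M. Abadi, J.-R. Chazottes, F. Redig, E. Verbitskiy, Exponential
distribution for the occurrence of rare patterns in Gibbsian random fields,
\emph{Comm. Math. Phys.} {\bf 246} (2004), 269--294.

\bibitem{vdb} J. van den Berg, A uniqueness condition for Gibbs measures, with
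application to the 2-dimensional Ising antiferromagnet,
\emph{Comm. Math. Phys.} {\bf 152} (1993), 161--166.

\bibitem{bs} R. Boppana, J. Spencer, A useful elementary correlation
inequality, \emph{J. Combin. Theory Ser. A} {\bf 50} (1989), 305--307.

\bibitem{bust} R. Burton, J. E. Steif, Quite weak Bernoulli with exponential
rate and percolation for random fields, \emph{Stochastic Process. Appl.}
{\bf 58} (1995), 35--55.

\bibitem{cr} J.-R. Chazottes, F. Redig, Occurrence, repetition and matching of
patterns in the low-temperature Ising model, arXiv:math-ph/0312008.

\bibitem{dgr} H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of
truncated correlations for the Ising model in any dimension for all but the
critical temperature, \emph{Comm. Math. Phys.} {\bf 374} (2020), 891--921.

\bibitem{el} P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic
hypergraphs and some related questions, in \emph{Infinite and Finite Sets},
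North-Holland, 1975, 609--627.

\bibitem{es} P. Erd\H{o}s, J. Spencer, Lopsided Lov\'asz local lemma and Latin
transversals, \emph{Discrete Appl. Math.} {\bf 30} (1991), 151--154.

\bibitem{fv} S. Friedli, Y. Velenik, \emph{Statistical Mechanics of Lattice
Systems}, Cambridge University Press, 2017.

\bibitem{hsv} M. Hirata, B. Saussol, S. Vaienti, Statistics of return times:
a general framework and new applications, \emph{Comm. Math. Phys.} {\bf 206}
(1999), 33--55.

\bibitem{irzz} M. Isaev, I. Rodionov, R.-R. Zhang, M. Zhukovskii, Extremal
independence in discrete random systems, arXiv:2105.04917.

\bibitem{leb} J. L. Lebowitz, Bounds on the correlations and analyticity
properties of ferromagnetic Ising spin systems, \emph{Comm. Math. Phys.}
{\bf 28} (1972), 313--321.

\bibitem{mw} B. M. McCoy, T. T. Wu, \emph{The Two-Dimensional Ising Model},
Harvard University Press, 1973.

\bibitem{newman} C. M. Newman, Normal fluctuations and the FKG inequalities,
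\emph{Comm. Math. Phys.} {\bf 74} (1980), 119--128.

\bibitem{obrien} G. L. O'Brien, Extreme values for stationary and Markov
sequences, \emph{Ann. Probab.} {\bf 15} (1987), 281--291.

\bibitem{soja} N. Soja-Kukie{\l}a, On maxima of stationary fields,
arXiv:1810.04496.

\bibitem{wyner} A. J. Wyner, More on recurrence and waiting times,
\emph{Ann. Appl. Probab.} {\bf 9} (1999), 780--796.

\end{thebibliography}

\end{document}
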